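\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cB}{\mathcal B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lad}[2]{\langle #1,#2\rangle}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\cl}{cl}

\title{Quasi-graphic matroids with no V\'amos-like minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Geelen, Gerards and Whittle proved that every $3$-connected representable
quasi-graphic matroid is frame or lifted-graphic. Bowler, Funk and Slilaty
extended this to connected quasi-graphic matroids that satisfy Ingleton's
inequality. We prove that it is enough to exclude $39$ matroids on eight
elements as minors. None of the $39$ can be omitted, and the new hypothesis is
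strictly weaker than Ingleton's inequality, even among connected quasi-graphic
matroids. It follows that every connected quasi-graphic matroid that is
algebraic, or just almost entropic, is frame or lifted-graphic.
\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and may have loops and parallel edges. Matroid terminology
follows Oxley~\cite{Oxley}. A graph $G$ is a \emph{framework} for a matroid $M$ if
\begin{enumerate}
\item $E(G)=E(M)$;
\item $r_M(E(H))\le |V(H)|$ for each component $H$ of $G$;
\item for each vertex $v$, the set $\cl_M(E(G-v))$ contains no non-loop edge
incident with $v$;
\item for each circuit $C$ of $M$, the subgraph $G[C]$ has at most two components.
\end{enumerate}
A matroid is \emph{quasi-graphic} if it has a framework~\cite{GGW}. This class
contains two classes introduced by Zaslavsky~\cite{Zas}. A matroid is
\emph{frame} if it is a restriction of a matroid with a basis $V$ such that every
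element is spanned by at most two elements of $V$. It is \emph{lifted-graphic} if
it has the form $M'\setminus e$ with $M'/e$ graphic.

\subsection*{Previous results}
The main theorem of Geelen, Gerards and Whittle \cite[Theorem~1.4]{GGW} states
that every $3$-connected representable quasi-graphic matroid is frame or
lifted-graphic. The strongest extension that we know of is due to Bowler, Funk and
Slilaty \cite[Theorem~4.2]{BFS}. Their proof shows that a connected quasi-graphic
matroid is frame or lifted-graphic provided that it satisfies Ingleton's
inequality~\cite{Ing}
\begin{equation}\label{eq:ing}
r(A)+r(B)+r(ABC)+r(ABD)+r(CD)\le r(AB)+r(AC)+r(AD)+r(BC)+r(BD)
\tag{I}
\end{equation}
for all sets $A,B,C,D$ of elements, where juxtaposition denotes union. The
violation of \eqref{eq:ing} that they find consists of four cycles of the
framework, which may be arbitrarily long and may meet in complicated ways.

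\subsection*{New results}
We show that there is always an obstruction on eight elements. Call a matroid
\emph{V\'amos-like} if it has rank $4$ and its ground set can be partitioned into
four pairs so that five of the six unions of two pairs are circuit-hyperplanes and
the sixth is a basis. Up to isomorphism there are $39$ such matroids (see
Section~\ref{sec:prelim}), and the V\'amos matroid is one of them.

\begin{theorem}\label{thm:main}
Every connected quasi-graphic matroid with no V\'amos-like minor is a frame
matroid or a lifted-graphic matroid.
\end{theorem}

V\'amos-like matroids violate \eqref{eq:ing}, and the class of matroids satisfying
\eqref{eq:ing} is minor-closed (see~\cite{NP}). So Theorem~\ref{thm:main} contains
both earlier results. We deduce it from Theorem~\ref{thm:framework}, which
characterizes exactly when a given framework is neither a frame representation nor
a lift representation.

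A matroid is \emph{almost entropic} if its rank function is a limit of joint
entropy functions of finite-valued random variables indexed by its elements.
Entropy functions need not satisfy \eqref{eq:ing}, so the argument of \cite{BFS}
does not give the following consequence.

\begin{corollary}\label{cor:alg}
Let $M$ be a connected quasi-graphic matroid. If $M$ is algebraic over some field,
or more generally is almost entropic, then $M$ is frame or lifted-graphic.
\end{corollary}

Without the connectivity assumption, both statements apply to each component, and
so $M$ is a direct sum of frame matroids and lifted-graphic matroids.

The next result shows that the list in Theorem~\ref{thm:main} cannot be shortened,
that the theorem is strictly stronger than that of \cite{BFS}, and that no finite
list gives an equivalence.

\begin{theorem}\label{thm:sharp}\leavevmode
\begin{itemize}
\item[(a)] For each V\'amos-like matroid $N$ there is a $3$-connected quasi-graphic
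matroid that is neither frame nor lifted-graphic and whose only V\'amos-like minor
is $N$.
\item[(b)] There is a connected quasi-graphic matroid that violates Ingleton's
inequality and has no V\'amos-like minor.
\item[(c)] There is no finite set $\mathcal X$ of matroids such that a connected
quasi-graphic matroid is frame or lifted-graphic if and only if it has no minor
in $\mathcal X$.
\end{itemize}
\end{theorem}

Part (c) adapts a construction of Chen and Geelen~\cite{CG}. Building on Chen and
Whittle~\cite{CW}, they found infinitely many quasi-graphic excluded minors for
each of the two classes separately.

\section{Preliminaries}\label{sec:prelim}

\subsection*{V\'amos-like matroids}
In a V\'amos-like matroid every $3$-set is independent. Indeed, it either lies in a
union of two pairs, or has exactly two elements in one of the five given
circuit-hyperplanes. Every $5$-set is spanning, since it contains one pair and
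meets two others, and hence has at least three elements in one of those
circuit-hyperplanes and an element outside it. Thus V\'amos-like matroids are
sparse paving. By Nelson and van der Pol \cite[Corollary~3.2]{NP}, they are exactly
the rank-$4$ sparse paving matroids on eight elements that violate \eqref{eq:ing}.
Mayhew and Royle~\cite{MR} showed that there are $39$ of these. The number $39$
plays no role in our proofs.

\subsection*{Frameworks}
Let $G$ be a framework for $M$. We identify a subgraph with its edge set when
speaking of rank or independence. A cycle of $G$ is \emph{balanced} if it is a
circuit of $M$. Otherwise it is independent, and is called \emph{unbalanced}. A
subgraph is balanced if all its cycles are. Disjoint cycles are always
vertex-disjoint.

Following \cite{BFS}, a \emph{bracelet} is a pair of disjoint unbalanced cycles. It
is \emph{dependent} or \emph{independent} according as its union is. We call $G$,
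or the pair $(M,G)$, \emph{mixed} if there are bracelets of both kinds.

We use the following facts from \cite{GGW}.
\begin{itemize}
\item[(G1)] For $X\subseteq E(M)$, the graph $G[X]$ is a framework for $M|X$. For a
non-loop edge $e$, the graph $G/e$ is a framework for $M/e$. (Lemmas 2.4 and 4.1.)
\item[(G2)] A pendant edge of a subgraph $H$ is a coloop of $M|E(H)$. A connected
subgraph $H$ has rank $|V(H)|-1$ if it is balanced, and rank $|V(H)|$ otherwise.
(This is immediate from (G1) and conditions (2) and (3).)
\item[(G3)] No theta subgraph has exactly two balanced cycles. (Lemma 3.2.)
\item[(G4)] A circuit that does not induce a connected subgraph is the union of a
bracelet. (Lemma 3.3 and condition (4).)
\item[(G5)] A connected graph with at least four edges that satisfies (1)--(3) is a
framework. (Lemma 3.7.)
\item[(G6)] Let $\cB$ be the set of balanced cycles. If all bracelets are
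independent, then $M$ is Zaslavsky's frame matroid $FM(G,\cB)$. If all are
dependent, then $M$ is his lifted-graphic matroid $LM(G,\cB)$. Conversely, a simple
connected matroid that is frame or lifted-graphic has a connected framework that is
not mixed. (Lemmas 5.1, 5.4 and 6.4 and Theorem 6.1. For the converse in the
lifted-graphic case, represent $M'/e$ by a connected graph.)
\end{itemize}
By (G2), the union of a dependent bracelet is a circuit. The following observation
also comes from (G2).
\begin{itemize}
\item[(G7)] Let $C,D$ be disjoint cycles, and let $e$ be a non-loop edge that lies
in $C\cup D$ or has an end outside $C\cup D$. Then $C$ and $D$ become disjoint
cycles of $G/e$, and each of $C$, $D$ and $C\cup D$ is independent in $M$ if and
only if its image is independent in $M/e$. Every pair of disjoint cycles of $G/e$
arises in this way.
\end{itemize}

The next lemma is part of the description of quasi-graphic matroids by Bowler, Funk
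and Slilaty~\cite{BFS}. We include a short proof.

\begin{lemma}\label{lem:meet}
Let $(M,G)$ be mixed, with $M$ or $G$ connected. Then each cycle of a dependent
bracelet meets each cycle of an independent bracelet.
\end{lemma}

\begin{proof}
Write $C\approx D$ when $\{C,D\}$ is a dependent bracelet. We first note two facts.
\begin{itemize}
\item[(i)] If $C\approx D$, and $D'$ is an unbalanced cycle in the component $K$ of
$G-V(C)$ that contains $D$, then $C\approx D'$.
\item[(ii)] If $C\approx D\approx D'$, and $C$ and $D'$ are disjoint, then
$C\approx D'$.
\end{itemize}
For (i), extend $D'$ to a spanning subgraph $U$ of $K$ by repeatedly adding pendant
edges. By (G2), $U$ spans $D$, so $C\cup U$ is dependent. Removing the added edges
shows that $C\cup D'$ is dependent. For (ii), apply circuit elimination to
$C\cup D$ and $D\cup D'$ at an edge of $D$, and then remove pendant edges.

Delete any isolated vertices. Suppose that $G$ is disconnected, so that $M$ is
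connected. Then any two components of $G$ are met by a common circuit. By (G4) and
(i), every component is unbalanced, and $C\approx D$ whenever $C$ and $D$ are
unbalanced cycles in different components. By (ii), all bracelets are then
dependent, a contradiction. So $G$ is connected.

Let $C\approx D$, and let $D'$ be any unbalanced cycle disjoint from $C$. We claim
that $C\approx D'$. By (i) we may assume that $D$ and $D'$ lie in different
components of $G-V(C)$. A shortest path from $D'$ to $C$ then avoids $D$. So
$D\approx D'$ by (i), and $C\approx D'$ by (ii), as claimed.

Finally, suppose that $L_1\approx L_2$ and that $\{F_1,F_2\}$ is a bracelet with
$F_1$ disjoint from $L_1$. The claim gives $L_1\approx F_1$, and then
$F_1\approx F_2$.
\end{proof}

\section{Reduction to a graph with two bracelets}

A \emph{reduction} of $(M,G)$ is a pair obtained by repeatedly deleting edges and
contracting non-loop edges, in both $M$ and $G$, and discarding isolated vertices.
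Let $2C_4$ be the graph obtained from a $4$-cycle by doubling each edge. By (G6),
the following theorem implies Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:framework}
Let $G$ be a framework for $M$, with $M$ or $G$ connected. Then $(M,G)$ is mixed if
and only if it has a mixed reduction $(N,H)$ with $H\cong 2C_4$. In any such
reduction, $N$ is V\'amos-like.
\end{theorem}

The main step is the next proposition, which we prove in Section~\ref{sec:key}.

\begin{proposition}\label{prop:key}
Suppose that a framework $G$ has exactly two bracelets, $\{L_1,L_2\}$ and
$\{F_1,F_2\}$, that each covers $V(G)$, and that together they cover $E(G)$.
Suppose also that each edge of $F_1\cup F_2$ joins $V(L_1)$ to $V(L_2)$, and that
each edge of $L_1\cup L_2$ joins $V(F_1)$ to $V(F_2)$. Then $G\cong 2C_4$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:framework}]
If a reduction of $(M,G)$ is mixed, then so is $(M,G)$, by (G7).

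Conversely, let $(M,G)$ be mixed. By Lemma~\ref{lem:meet}, the union of a dependent
bracelet and an independent bracelet is connected. So there is a mixed reduction
$(N,H)$ with $H$ connected. Choose one with as few edges as possible.

Let $\{L_1,L_2\}$ be any dependent bracelet and $\{F_1,F_2\}$ any independent
bracelet of $(N,H)$. Put $L=L_1\cup L_2$ and $F=F_1\cup F_2$. Each $L_i$ meets each
$F_j$ by Lemma~\ref{lem:meet}. Hence none of the four cycles is a loop, and
$H=L\cup F$ by minimality.

No edge satisfies the hypothesis of (G7) for both bracelets, since we could
contract such an edge. So each edge of $L$ lies outside $E(F)$ and has both ends in
$V(F)$, and the same holds with $L$ and $F$ exchanged. Thus $L$ and $F$ are spanning
subgraphs whose edge sets partition $E(H)$. In particular, each determines the
other. Since the two bracelets were chosen arbitrarily, they are the only bracelets
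of $H$.

Suppose that an edge $f$ of $F$ has both ends in $L_1$. By (G3), $L_1+f$ contains an
unbalanced cycle through $f$. Together with $L_2$ this is a third bracelet, a
contradiction. The same argument applies to $L_2$, $F_1$ and $F_2$. So
Proposition~\ref{prop:key} applies, and $H\cong 2C_4$.

Now let $(N,H)$ be any mixed pair with $H\cong 2C_4$. Its bracelets are the two
pairs of opposite $2$-cycles, say $\{L_1,L_2\}$, which is dependent, and
$\{F_1,F_2\}$, which is independent. By (G2), $N$ has rank $4$, the set
$F_1\cup F_2$ is a basis, $L_1\cup L_2$ is a circuit-hyperplane, and each
$L_i\cup F_j$ is a circuit. Each $L_i\cup F_j$ has the form $E(H-v)$, so it is a
flat by condition (3). Thus $N$ is V\'amos-like.
\end{proof}

\section{Proof of Proposition~\ref{prop:key}}\label{sec:key}

Call the edges of $F_1\cup F_2$ \emph{rungs}. Every vertex meets two rungs, so $L_1$
and $L_2$ have the same length $m$. Likewise $F_1$ and $F_2$ have length $m$. Each
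$L_i$ alternates between $V(F_1)$ and $V(F_2)$, so $m$ is even. If $m=2$, then
$G\cong 2C_4$. We assume that $m\ge4$ and derive a contradiction.

All definitions and statements below also apply with $L_1$ and $L_2$ exchanged.

For a vertex $z$, let $N(z)$ be the set of vertices joined to $z$ by rungs. It
consists of two distinct vertices of the cycle $L_i$ that does not contain $z$.
They lie on the same $F_j$, so \emph{they are at even distance along $L_i$}. In
particular they are not adjacent.

A \emph{segment} is a nonempty path contained in $L_1$ or $L_2$, possibly a single
vertex. For a segment $P$, let $|P|$ be its number of vertices, let $P^\circ$ be
obtained by deleting its ends, and let $N(P)=\bigcup_{z\in V(P)}N(z)$. If
$P\subseteq L_i$ and $|P|<m$, let $\ov P$ be the segment $L_i-V(P)$.

For segments $P\subseteq L_1$ and $Q\subseteq L_2$, let $\lad PQ$ be the subgraph
consisting of $P$, $Q$ and all rungs between them. Two of its rungs $f,g$ are
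\emph{equivalent in} $\lad PQ$ if $f=g$ or the unique cycle of
$P\cup Q\cup\{f,g\}$ is balanced. By (G2), this says that $f$ and $g$ lie in the
same parallel class of $M/E(P\cup Q)$. So it is an equivalence relation, and
$\lad PQ$ is balanced if and only if all its rungs are equivalent. Extending $P$
and $Q$ to longer segments does not change whether $f$ and $g$ are equivalent.

\begin{lemma}\label{lem:comp}
Let $P\subseteq L_1$ and $Q\subseteq L_2$ be segments with $|P|,|Q|<m$. Then
$\lad PQ$ or $\lad{\ov P}{\ov Q}$ is balanced.
\end{lemma}

\begin{proof}
Otherwise there is a bracelet with one cycle in each of these subgraphs. Every
bracelet covers $V(G)$, so $V(P)\cup V(Q)$ is the vertex set of one of
$L_1,L_2,F_1,F_2$. It is clearly not $V(L_i)$. It is not $V(F_j)$, because
$V(F_j)\cap V(L_1)$ consists of $m/2\ge2$ pairwise non-adjacent vertices.
\end{proof}

\begin{lemma}\label{lem:cover}
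For each edge $e$ of $L_1$ and each $j\in\{1,2\}$, there is a vertex
$y\in V(F_j)\cap V(L_2)$ such that $\lad{L_1-e}{y}$ is unbalanced.
\end{lemma}

\begin{proof}
Suppose not. Form a spanning tree of $(L_1-e)\cup F_j$ from $L_1-e$ and one rung at
each $y\in V(F_j)\cap V(L_2)$. In $M$, this tree spans the other rung at each such
$y$. By (G2), $(L_1-e)\cup F_j$ is balanced. But $F_j$ is unbalanced.
\end{proof}

\begin{lemma}\label{lem:arc}
Let $x\in V(L_1)$. Exactly one of the two segments joining the vertices of $N(x)$
forms a balanced cycle with the two rungs at $x$.
\end{lemma}

\begin{proof}
At most one does, by (G3), since $L_2$ is unbalanced. Suppose that neither does.
Let $I_1,I_2$ be the components of $L_2-N(x)$. For $i=1,2$, the cycle
$\lad x{\ov{I_i}}$ is unbalanced, so $\lad{L_1-x}{I_i}$ is balanced by
Lemma~\ref{lem:comp}.

Choose $j$ with $x\notin V(F_j)$, and let $e$ be an edge of $L_1$ at $x$. Each
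$y\in V(F_j)\cap V(L_2)$ lies in some $I_i$, and both rungs at $y$ lie in
$\lad{L_1-x}{I_i}$. So $\lad{L_1-e}y$ is balanced for every such $y$, contrary to
Lemma~\ref{lem:cover}.
\end{proof}

Let $A(x)$ denote the segment given by Lemma~\ref{lem:arc}. It has at least three
vertices. For $y\in V(L_2)$ and $e\in E(L_1)$, the graph $\lad{L_1-e}y$ is balanced
if and only if $e\notin E(A(y))$. So Lemma~\ref{lem:cover} says that
\begin{equation}\label{eq:cover}
\text{for each $j$, the segments $A(y)$ with $y\in V(F_j)\cap V(L_2)$ cover $E(L_1)$.}
\tag{$*$}
\end{equation}

\begin{lemma}\label{lem:cross}
There are no $x\in V(L_1)$ and $y\in V(L_2)$ with $x\in A(y)^\circ$ and
$y\in A(x)^\circ$.
\end{lemma}

\begin{proof}
Otherwise $\lad{L_1-x}y$ and $\lad x{L_2-y}$ are both unbalanced by
Lemma~\ref{lem:arc}, contrary to Lemma~\ref{lem:comp}.
\end{proof}

An edge $e$ of $L_1$ is a \emph{gap} for a segment $Q\subseteq L_2$ if
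$\lad{L_1-e}Q$ is balanced. In that case $e\notin E(A(y))$ for every $y\in V(Q)$. A
segment is \emph{good} if it has a gap. Let $t$ be the largest number of vertices
in a good segment of either $L_1$ or $L_2$. We will use the longest good segments
to contradict Lemma~\ref{lem:cross}.

\begin{lemma}\label{lem:two}
$2\le t\le m-2$.
\end{lemma}

\begin{proof}
By \eqref{eq:cover}, a good segment of $L_2$ omits a vertex of
$V(F_j)\cap V(L_2)$ for each $j$. So $t\le m-2$.

Take a rung $xy$ with $x\in V(L_1)$. Then $x$ is an end of $A(y)$, and $y$ is an end
of $A(x)$. Let $x'$ be the neighbour of $x$ in $A(y)$, and let $y'$ be the neighbour
of $y$ in $A(x)$. Put $P=xx'$ and $Q=yy'$. By Lemma~\ref{lem:comp}, one of
$\lad{\ov P}Q$ and $\lad P{\ov Q}$ is balanced. By symmetry, assume that
$\lad{\ov P}Q$ is.

Let $e$ be the edge of $L_1$ at $x$ other than $xx'$. Then $e\notin E(A(y))$. Since
$y'\in A(x)^\circ$, we have $y'\notin N(x)$, so $x$ is not an end of $A(y')$. By
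Lemma~\ref{lem:cross}, $x$ is not an internal vertex of $A(y')$ either. Hence
$e\notin E(A(y'))$.

Thus in $\lad{L_1-e}Q$ the two rungs at $y$ are equivalent, and so are the two rungs
at $y'$. Since $x$ and $x'$ are adjacent, each of $y$ and $y'$ has a rung to
$\ov P$. These two rungs are equivalent, because $\lad{\ov P}Q$ is balanced and
$\ov P\subseteq L_1-e$. So $e$ is a gap for $Q$, and $t\ge2$.
\end{proof}

\begin{lemma}\label{lem:next}
Let $Q\subseteq L_2$ be a segment with $|Q|=t$ and with a gap $e$. Let $P$ be the
minimal subpath of $L_1-e$ containing $N(Q)$. Then $V(P)=N(Q)$ and $|P|=t+2$.
Moreover, one of the two edges of $L_2$ between $Q$ and $\ov Q$ is a gap for
$P^\circ$.
\end{lemma}

\begin{proof}
For each $j$, the segment $Q$ contains some but not all vertices of
$V(F_j)\cap V(L_2)$. So the edges of $F_j$ incident with $Q$ form a nonempty union
of disjoint paths whose ends lie in $L_1$. Each of these paths has one more vertex
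in $L_1$ than in $Q$. Hence $|P|\ge|N(Q)|\ge t+2$, and at least four vertices of $P$
have exactly one rung to $Q$. Choose such a vertex $x$ in $P^\circ$.

Take a rung from each end of $P$ to $Q$. Together with $P$ and a subpath of $Q$,
these two rungs form a balanced cycle. The other segment joining the ends of $P$ is
$\ov{P^\circ}$. Since $L_1$ is unbalanced, (G3) shows that replacing $P$ by
$\ov{P^\circ}$ in this cycle gives an unbalanced cycle. So $\lad{\ov{P^\circ}}Q$ is
unbalanced, and $\lad{P^\circ}{\ov Q}$ is balanced by Lemma~\ref{lem:comp}. The
graph $\lad{P^\circ}Q$ is also balanced, since it lies in $\lad{L_1-e}Q$.

The segment $A(x)$ has one end in $Q$ and one end in $\ov Q$. So it contains exactly
one of the two edges of $L_2$ between $Q$ and $\ov Q$. Let $e'$ be the other. In
$\lad{P^\circ}{L_2-e'}$, all rungs ending in $Q$ are equivalent, all rungs ending in
$\ov Q$ are equivalent, and the two rungs at $x$ are equivalent. So $e'$ is a gap
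for $P^\circ$. By the definition of $t$ we have $|P|\le t+2$, and the lemma follows.
\end{proof}

We now apply Lemma~\ref{lem:next} repeatedly, alternating between the two cycles.
This gives segments $Q_i,P_i$ and edges $e_i$, for all $i\ge0$, such that
\begin{itemize}
\item $|Q_i|=t$, and $e_i$ is a gap for $Q_i$;
\item $|P_i|=t+2$, $V(P_i)=N(Q_i)$, and $e_i\notin E(P_i)$;
\item $Q_{i+1}=P_i^\circ$, and $e_{i+1}$ joins $Q_i$ to $\ov{Q_i}$.
\end{itemize}
For each $i$, label the vertices of the cycle containing $Q_i$ in cyclic order as
$z^i_a$, $a\in\Z_m$, so that
\[
Q_i=z^i_1z^i_2\cdots z^i_t\qquad\text{and}\qquad e_{i+1}=z^i_0z^i_1 .
\]
Then $P_i=z^{i+1}_0z^{i+1}_1\cdots z^{i+1}_{t+1}$.

\begin{lemma}\label{lem:shift}
For every $i\ge0$ we have $P_{i+1}=z^i_1\cdots z^i_{t+2}$ and
$N(z^{i+1}_0)=\{z^i_1,z^i_{t+1}\}$.
\end{lemma}

\begin{proof}
Assume by symmetry that $Q_i\subseteq L_2$, and write $y_a=z^i_a$ and
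$x_a=z^{i+1}_a$. The path $P_i=x_0\cdots x_{t+1}$ contains $N(Q_i)$ and avoids the
edge $x_{m-1}x_0$, and $\lad{P_i}{Q_i}$ is balanced. Also $e_{i+2}=x_0x_1$. Hence
\begin{equation}\label{eq:gaps}
\text{$x_{m-1}x_0$ is a gap for $Q_i$, \quad and \quad $x_0x_1$ is a gap for $Q_{i+2}$.}
\tag{$**$}
\end{equation}

A vertex $y$ of $Q_i$ that is not in $P_{i+1}$ has no rung to $Q_{i+1}$, so
$N(y)=\{x_0,x_{t+1}\}$. There is at most one such vertex. Otherwise the balanced
graph $\lad{P_i}{Q_i}$ would contain a cycle of rungs, and such a cycle is $F_1$ or
$F_2$. Since $P_{i+1}$ is a subpath of $y_1\cdots y_m$ and $t\ge2$, one of the
following holds.
\begin{itemize}
\item[(a)] $P_{i+1}=y_1\cdots y_{t+2}$.
\item[(b)] $P_{i+1}=y_2\cdots y_{t+3}$ and $N(y_1)=\{x_0,x_{t+1}\}$.
\end{itemize}
In case (b), $t$ is odd, so $t\ge3$. Thus in both cases $Q_{i+2}=P_{i+1}^\circ$
contains the edge $y_ty_{t+1}$.

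We first show that $y_1\in N(x_0)$. This is clear in case (b). In case (a), the
vertex $x_0\in N(Q_i)$ has a rung to some $y_a$ with $1\le a\le t$. The segment
$A(y_a)$ ends at $x_0$ and avoids $x_{m-1}x_0$ by \eqref{eq:gaps}. So it contains
$x_0x_1$. By \eqref{eq:gaps} again, $y_a$ is not in $Q_{i+2}=y_2\cdots y_{t+1}$.
Hence $a=1$.

Next we show that $y_{t+1}\in N(x_0)$. Suppose not. Then both rungs at $y_{t+1}$,
and at least one rung at $y_t$, lie in $\lad{x_1\cdots x_{m-1}}{y_ty_{t+1}}$. This
graph is balanced by \eqref{eq:gaps}, and so is $\lad{x_0\cdots x_{m-1}}{Q_i}$.
Therefore all rungs of $\lad{x_0\cdots x_{m-1}}{y_1\cdots y_{t+1}}$ are equivalent.
So $y_1\cdots y_{t+1}$ is good, contrary to the definition of $t$.

Thus $N(x_0)=\{y_1,y_{t+1}\}$. In particular $t$ is even, so (a) holds.
\end{proof}

We can now finish the proof. Assume that $Q_0\subseteq L_2$, and write $y_a=z^0_a$
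and $x_a=z^1_a$. Lemma~\ref{lem:shift}, with $i=0$ and $i=1$, gives
\[
P_1=y_1\cdots y_{t+2},\quad N(x_0)=\{y_1,y_{t+1}\},\qquad
P_2=x_1\cdots x_{t+2},\quad N(z^2_0)=\{x_1,x_{t+1}\}.
\]
Since $y_{t+1}$ lies in $Q_2=P_1^\circ$, we have $x_0\in N(Q_2)=V(P_2)$. This forces
$t+2=m$. The vertex $z^2_0$ is an end of $P_1$, and it is not $y_1$ because
$x_0\in N(y_1)$. So $z^2_0=y_m=y_0$, and
\[
N(x_0)=\{y_{m-1},y_1\},\qquad N(y_0)=\{x_{m-1},x_1\}.
\]

The cycle $F_j$ through $y_0$ meets $L_2$ in $y_0,y_2,\dots,y_{m-2}$. All these
vertices except $y_0$ lie in $Q_0$, which has $x_{m-1}x_0$ as a gap by
\eqref{eq:gaps}. So \eqref{eq:cover} implies that $A(y_0)$ contains $x_{m-1}x_0$.
Hence $A(y_0)=x_{m-1}x_0x_1$.

Similarly, $x_2,x_4,\dots,x_{m-2}$ all lie in $Q_1$, which has $e_1=y_0y_1$ as a
gap. So $A(x_0)$ contains $y_0y_1$, and hence $A(x_0)=y_{m-1}y_0y_1$.

Thus $x_0\in A(y_0)^\circ$ and $y_0\in A(x_0)^\circ$, contrary to
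Lemma~\ref{lem:cross}. This proves Proposition~\ref{prop:key}, and with it
Theorems~\ref{thm:framework} and~\ref{thm:main}.\qed

\section{Algebraic and almost entropic matroids}

For a set function $r$, put $I(X;Y)=r(X)+r(Y)-r(XY)$ and
$I(X;Y\mid Z)=r(XZ)+r(YZ)-r(XYZ)-r(Z)$. Zhang and Yeung~\cite{ZY} proved that every
entropy function satisfies
\begin{equation}\label{eq:zy}
2I(C;D)\le I(A;B)+I(A;CD)+3I(C;D\mid A)+I(C;D\mid B).
\tag{ZY}
\end{equation}
By continuity, so does the rank function of every almost entropic matroid.
Mat\'u\v s~\cite{Mat} proved that every algebraic matroid is almost entropic. So
Corollary~\ref{cor:alg} follows from the next statement.

\begin{corollary}
Every connected quasi-graphic matroid $M$ whose rank function satisfies
\eqref{eq:zy} for all $A,B,C,D\subseteq E(M)$ is frame or lifted-graphic.
\end{corollary}

\begin{proof}
Otherwise, by Theorem~\ref{thm:main}, some contraction $M/K$ has a V\'amos-like
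restriction. Let its pairs be $L_1,L_2,F_1,F_2$, with $F_1\cup F_2$ a basis. We use
the standard calculation for the V\'amos matroid. Take $A=F_1\cup K$,
$B=F_2\cup K$, $C=L_1\cup K$ and $D=L_2\cup K$. Then
\[
I(C;D)=I(A;CD)=r(K)+1,\quad I(A;B)=r(K),\quad I(C;D\mid A)=I(C;D\mid B)=0 .
\]
So \eqref{eq:zy} reads $2r(K)+2\le 2r(K)+1$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}

The \emph{star} of a vertex is the set of edges incident with it. In a connected
framework with at least two vertices, every star contains a cocircuit, by condition
(3). In a connected graph with at least three vertices, distinct vertices have
distinct stars, and the stars determine the graph.

\subsection*{Part (a)}
Let $N$ have pairs $L_1,L_2,F_1,F_2$, with $F_1\cup F_2$ a basis. Take two new
elements $d,d'$. Put $\Pi_{ij}=L_i\cup F_j\cup\{d\}$ if $i=j$, and
$\Pi_{ij}=L_i\cup F_j\cup\{d'\}$ if $i\ne j$. Consider the four sets $\Pi_{ij}$
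together with the circuit-hyperplanes of $N$ that are not of the form
$L_i\cup F_j$. Any two of these sets share at most two elements. So they are exactly
the hyperplanes of size at least four of a rank-$4$ paving matroid $N^+$ on
$E(N)\cup\{d,d'\}$ (see \cite[Section~2.1]{Oxley}), and $N^+\setminus\{d,d'\}=N$.

In $N^+$, every $3$-set is independent and every $6$-set is spanning. Since $N^+$
has ten elements, it follows that it is $3$-connected.

Let $G$ have vertices $v_{ij}$ for $i,j\in\{1,2\}$. Let both edges of $L_i$ join
$v_{i1}$ to $v_{i2}$, let both edges of $F_j$ join $v_{1j}$ to $v_{2j}$, and let
$d=v_{12}v_{21}$ and $d'=v_{11}v_{22}$. The four sets $E(G-v)$ are the hyperplanes
$\Pi_{ij}$. So $G$ is a framework for $N^+$ by (G5), and it is mixed.

Let $G'$ be any connected framework for $N^+$. It has at least four vertices. Every
cocircuit has at least five elements, so every star has at least five edges. There
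are only ten edges. Hence $G'$ has exactly four vertices, and its stars are the
complements of the four sets $\Pi_{ij}$. So $G'=G$ up to the names of the vertices.
By (G6), $N^+$ is neither frame nor lifted-graphic.

A V\'amos-like minor of $N^+$ has rank $4$, so it is a restriction. Each element of
a V\'amos-like matroid lies in two circuit-hyperplanes that share two elements. But
the only hyperplanes of $N^+$ of size at least four that contain $d$ are $\Pi_{11}$
and $\Pi_{22}$, and they share only $d$. So the minor does not contain $d$, and
likewise it does not contain $d'$. It is therefore $N$.\qed

\subsection*{Part (b)}
Let $G$ be a $5$-cycle with every edge doubled, with parallel pairs $\{a_i,b_i\}$
for $1\le i\le5$. We call these pairs \emph{legs}. Put
\[
A=\{a_1,a_2\},\quad B=\{a_3,a_4,a_5\},\quad C=\{b_3,b_4,b_5\},\quad D=\{b_1,b_2\}.
\]
Let $\cB$ consist of the three $5$-cycles $A\cup B$, $A\cup C$ and $B\cup D$. Any
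two of them differ in at least two legs, so no theta subgraph contains two of them.
Hence the lifted-graphic matroid $S=LM(G,\cB)$ is defined. Its independent sets are
the edge sets that contain at most one cycle and no member of $\cB$. The union of
any two legs is a circuit, so $S$ is connected. For these sets $A,B,C,D$, the left
side of \eqref{eq:ing} is $2+3+5+5+5=20$ and the right side is $4+4+3+4+4=19$.

Suppose that $S$ has a V\'amos-like minor $N$, with pairs named as in part (a).
Since $S$ has rank $5$ and ten elements, $N=S/e\setminus f$ for some $e$ and $f$. If
$\{e,f\}$ is not a leg, then the other element of the leg containing $e$ lies in a
dependent $3$-set of $N$, which is impossible. So $\{e,f\}$ is a leg.

The $4$-element circuits of $N$ are then the six unions of two legs and the sets
$X-e$ with $e\in X\in\cB$. Two members of $\cB$ that share $e$ share another edge,
so no two circuits of the second kind are complementary. Each $L_i\cup F_j$ is a
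circuit whose complement is a circuit, so it is a union of two legs. Hence
$L_1,L_2,F_1,F_2$ are legs, and $F_1\cup F_2$ is dependent, a contradiction.\qed

\subsection*{Part (c)}
As in \cite{CG}, we relax disjoint circuit-hyperplanes of a lifted-graphic matroid,
and we identify the frameworks of the result from its small cocircuits.

\emph{Construction.} Let $n=4k$ with $k\ge2$, and put $\rho=n-2$. Let $H^+$ be the
simple graph on $\Z_n$ in which $a$ and $b$ are adjacent when
$a-b\in\{\pm1,\pm2,\pm3\}$. Put $T=\{0,1,2,3\}$, and obtain $H$ from $H^+$ by
deleting the six edges inside $T$. For $i\in T$, let $V_i$ be the residue class of
$i$ modulo $4$. For distinct $i,j\in T$, the graph $H^+[V_i\cup V_j]$ is a cycle
through the edge $ij$. So $P_{ij}=H[V_i\cup V_j]$ is a path from $i$ to $j$ with
$2k-1$ edges. For $\{s,p,q\}=\{1,2,3\}$, put $Z_s=E(P_{0s}\cup P_{pq})$. The sets
$Z_1,Z_2,Z_3$ have size $\rho$ and partition $E(H)$.

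Let $M_0$ be the binary matroid on $E(H)$ in which the edge $ab$ is represented by
$\mathbf 1_a+\mathbf 1_b$ in $\mathrm{GF}(2)^{n}/\langle\mathbf 1_T\rangle$. It has
rank $\rho$. A set is dependent in $M_0$ exactly when it contains a cycle of $H$ or
a \emph{$T$-join}, that is, an edge set whose set of odd-degree vertices is $T$. The
disjoint unions of cocircuits of $M_0$ are the edge cuts $\delta_H(U)$ with
$|U\cap T|$ even. Each $Z_s$ is a circuit with complement $\delta_H(V_0\cup V_s)$,
so it is a circuit-hyperplane.

Let $M$ be obtained from $M_0$ by relaxing $Z_1$, $Z_2$ and $Z_3$. For
$s\in\{1,2,3\}$, let $M_s$ be obtained by relaxing only the two other than $Z_s$.
The rank functions of all these matroids agree on all sets other than
$Z_1,Z_2,Z_3$. If $Z_s$ has been relaxed, then $Z_s+e$ is a circuit for every
$e\notin Z_s$. So $M,M_1,M_2,M_3$ are connected. They are also simple, since no
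$T$-join has fewer than four edges.

Let $G_s$ be obtained from $H$ by identifying $0$ with $s$, and $p$ with $q$. It is
connected and has $\rho$ vertices. Each of its stars is a $6$-element cut
$\delta_H(U)$ with $|U\cap T|$ even. So each set $E(G_s-v)$ is a flat of $M_0$. This
set has $3\rho-6>\rho$ elements, so it is also a flat of $M$ and of $M_s$. By (G5),
$G_s$ is a framework for both $M$ and $M_s$.

\emph{Each $M_s$ is lifted-graphic.} An unbalanced cycle of $(M_s,G_s)$ is not a
cycle of $H$, so it passes through an identified vertex. Hence a bracelet consists,
in $H$, of a path from $0$ to $s$ and a disjoint path from $p$ to $q$. Its union is
a $T$-join other than $Z_p$ and $Z_q$, so it is dependent in $M_s$. Now apply (G6).

\emph{Each pair $(M,G_s)$ is mixed.} The set $Z_s$ is the union of an independent
bracelet. For $s=1,2,3$ respectively, a dependent bracelet is given by the following
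pair of paths of $H$:
\[
(0,n-1,1),\ (2,4,3);\qquad (0,n-1,2),\ (1,4,3);\qquad
(0,n-1,n-2,\dots,5,3),\ (1,4,2).
\]

\emph{Small cocircuits.} A cocircuit of $M$ with at most six elements is a cocircuit
of $M_0$, so it equals $\delta_H(U)$ for some $U$ with $|U\cap T|$ even. Then
$|\delta_{H^+}(U)|\le10$. So this cut misses one of the six edge-disjoint cycles
$H^+[V_i\cup V_j]$. After complementing $U$ if necessary, $U$ is disjoint from
$V_i\cup V_j$. In $H^+$, each vertex of $U$ has four neighbours in $V_i\cup V_j$, so
$|U|\le2$. Two vertices outside $T$ would give $|\delta_H(U)|\ge10$. Hence $U$ is a
single vertex outside $T$ or a pair of vertices of $T$. In both cases
$|\delta_H(U)|=6$.

\emph{Every connected framework $G$ for $M$ is one of $G_1,G_2,G_3$.} By (G2), a
circuit induces a subgraph with minimum degree at least two and with at most one
more edge than vertices. So this subgraph has maximum degree at most four. Fix
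$s\ne s'$ and a vertex $v$. Since $Z_{s'}$ lies in a circuit and $\rho>4$, some
$e\in Z_{s'}$ is not incident with $v$. Since $Z_s+e$ is a circuit, $v$ does not
have degree one in $G[Z_s]$. As $Z_s$ is independent, $G[Z_s]$ has at most as many
edges as vertices, and so it is $2$-regular.

In particular $G$ is unbalanced, so $|V(G)|=\rho$ and each $G[Z_s]$ is spanning.
Thus $G$ is $6$-regular. Every star is therefore one of the $6$-element cocircuits
found above, and $G$ has no loops. Each vertex $v\notin T$ of $H$ has a neighbour
outside $T$, and the edge joining them lies in only two of these cocircuits. So
$\delta_H(v)$ is a star of $G$. The two remaining stars must partition the twelve
edges of $H$ that meet $T$. Hence $G=G_s$ for some $s$.

\emph{Conclusion.} By (G6), the connected quasi-graphic matroid $M$ is neither frame
nor lifted-graphic. On the other hand, $M\setminus e=M_s\setminus e$ when
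$e\in Z_s$, and $M/e=M_s/e$ when $e\notin Z_s$. So every proper minor of $M$ is a
minor of a connected lifted-graphic matroid. A set $\mathcal X$ as in the statement
would therefore have to contain $M$ itself. This holds for every $k\ge2$, so
$\mathcal X$ cannot be finite.\qed

\begin{thebibliography}{99}

\bibitem{BFS}
N. Bowler, D. Funk and D. Slilaty, \emph{Describing quasi-graphic matroids},
European J. Combin. \textbf{85} (2020), 103062; corrigendum, \textbf{122} (2024),
104004. Revised version: arXiv:1808.00489.

\bibitem{CG}
R. Chen and J. Geelen, \emph{Infinitely many excluded minors for frame matroids and
for lifted-graphic matroids}, arXiv:1703.04857.

\bibitem{CW}
R. Chen and G. Whittle, \emph{On recognizing frame and lifted-graphic matroids},
J. Graph Theory \textbf{87} (2018), 72--76.

\bibitem{GGW}
J. Geelen, B. Gerards and G. Whittle, \emph{Quasi-graphic matroids},
J. Graph Theory \textbf{87} (2018), 253--264; arXiv:1512.03005.

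\bibitem{Ing}
A. W. Ingleton, \emph{Representation of matroids}, in: Combinatorial Mathematics and
its Applications, Academic Press, 1971, 149--167.

\bibitem{Mat}
F. Mat\'u\v s, \emph{Algebraic matroids are almost entropic},
Proc. Amer. Math. Soc. \textbf{152} (2024), 1--6.

\bibitem{MR}
D. Mayhew and G. F. Royle, \emph{Matroids with nine elements},
J. Combin. Theory Ser. B \textbf{98} (2008), 415--431.

\bibitem{NP}
P. Nelson and J. van der Pol, \emph{Doubly exponentially many Ingleton matroids},
arXiv:1710.01924.

\bibitem{Oxley}
J. Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem{Zas}
T. Zaslavsky, \emph{Biased graphs. II. The three matroids},
J. Combin. Theory Ser. B \textbf{51} (1991), 46--72.

\bibitem{ZY}
Z. Zhang and R. W. Yeung, \emph{On characterization of entropy function via
information inequalities}, IEEE Trans. Inform. Theory \textbf{44} (1998),
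1440--1452.

\end{thebibliography}

\end{document}
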